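\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\otb}{\bar\otimes}
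\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gap}{\operatorname{gap}}

\begin{document}

\title{II$_1$ factors with a prescribed number of McDuff decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a II$_1$ factor whose central sequences lie asymptotically in a Cartan subalgebra, and let $\cS$ be the associated equivalence relation. We parametrise the McDuff decompositions of $N\otb R$ by a subgroup $\Br(\cS)$ of $\mathrm H^2(\cS,\T)$. We then compute this subgroup for a family of actions of $\F_\infty\times\F_\infty$ and find that every countable abelian group occurs. As a consequence, for each $n\in\{1,2,\dots,\aleph_0\}$ there is a II$_1$ factor with exactly $n$ McDuff decompositions, up to stable isomorphism.
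\end{abstract}

\maketitle

\section{Introduction and statement of main results}

We write $R$ for the hyperfinite II$_1$ factor and fix a free ultrafilter $\omega$ on $\mathbb N$. A separable II$_1$ factor $M$ is \emph{McDuff} if $M\cong M\otb R$, or equivalently if $M'\cap M^\omega$ is non-abelian \cite{Mc69}. A \emph{McDuff decomposition} of $M$ is an isomorphism $M\cong P\otb R$ with $P$ a non-McDuff II$_1$ factor \cite{HMV16}. Since $P$ can always be replaced by an amplification $P^t$, we count decompositions by the stable isomorphism class of $P$.

Some McDuff factors have no such decomposition (see \cite[Corollary G]{Ma17} and \cite{JW26}). Popa proved that $N\otb R$ has exactly one when $N$ does not have property Gamma \cite[Theorem 5.1]{Po06b}. Ioana and Spaas \cite{IS18} treated factors $N$ with a Cartan subalgebra $A$ such that $N'\cap N^\omega\subset A^\omega$. By \cite{Ch82}, these include the group measure space factors of all non-inner amenable groups. Write $N=L_w(\cS)$, where $\cS$ is the equivalence relation of $A\subset N$ and $w$ is a $2$-cocycle \cite{FM77}. The main theorem of \cite{IS18} shows that every non-McDuff $P$ with $P\otb R\cong N\otb R$ is an amplification of $L_{vw}(\cS)$, for \emph{some} $2$-cocycle $v$. From this they derived uniqueness when $\cS$ comes from a free group action or has the Jones-Schmidt property. They left open whether $v$ can always be removed. The parallel problem for equivalence relations is studied in \cite{IS18,Sp21}.

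Our aim is to determine exactly which cocycles $v$ appear. The answer is the following group.

\begin{definition}\label{Br}
Let $\cS$ be a countable ergodic p.m.p. equivalence relation on $(Y,\nu)$. We let $\Br(\cS)$ be the set of classes $[v]\in\mathrm H^2(\cS,\T)$ for which there are measurable maps $\pi_n:\cS\to\cU(k_n)$ and $\psi_{n,n'}:Y\to\cU(k_nk_{n'})$ such that, in measure and for the normalised Hilbert-Schmidt norm,
\begin{enumerate}
\item[(B1)] $\|\pi_n(x,y)\pi_n(y,z)-v(x,y,z)\pi_n(x,z)\|_2\to0$ as $n\to\infty$, and
\item[(B2)] $\|\pi_n(x,y)\otimes\overline{\pi_{n'}(x,y)}-\psi_{n,n'}(x)\psi_{n,n'}(y)^*\|_2\to0$ as $n,n'\to\infty$.
\end{enumerate}
\end{definition}

Taking tensor products and conjugates shows that $\Br(\cS)$ is a subgroup. We think of it as an asymptotic Brauer group. Our first result turns the necessary condition of \cite{IS18} into a necessary and sufficient one.

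\begin{main}\label{A}
Let $N=L_w(\cS)$ be a II$_1$ factor whose Cartan subalgebra $A=L^\infty(Y)$ satisfies $N'\cap N^\omega\subset A^\omega$. For a II$_1$ factor $P$, the following are equivalent:
\begin{enumerate}
\item $P$ is not McDuff and $P\otb R\cong N\otb R$.
\item $P\cong L_{vw}(\cS)^t$, for some $[v]\in\Br(\cS)$ and $t>0$.
\end{enumerate}
\end{main}

The main result of the paper is that this group can be computed, and can be prescribed at will.

\begin{main}\label{B}
Let $G$ be any countable abelian group. There is a free ergodic p.m.p. action of $\Gamma=\F_\infty\times\F_\infty$ on a space $(Y,\nu)$, with orbit equivalence relation $\cS$, and an isomorphism
$$G\ni\chi\longmapsto[v_\chi]\in\Br(\cS).$$
Put $N_\chi=L_{v_\chi}(\cS)$ and $M=(L^\infty(Y)\rtimes\Gamma)\otb R$. Then:
\begin{enumerate}
\item The non-McDuff II$_1$ factors $P$ with $P\otb R\cong M$ are exactly the $N_\chi^t$, for $\chi\in G$ and $t>0$.
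\item If $N_\chi$ and $N_{\chi'}$ are stably isomorphic, then $\chi'\in\Aut(G)\cdot\chi$. When $G$ is finite, the converse holds.
\end{enumerate}
\end{main}

\begin{mcor}\label{C}
For every $n\in\{1,2,\dots,\aleph_0\}$ there is a group measure space II$_1$ factor with exactly $n$ McDuff decompositions, up to stable isomorphism.
\end{mcor}

So the cocycle in the theorem of Ioana and Spaas cannot be removed, and the ambiguity it creates can be any countable abelian group. The essential point is that the list in Theorem \ref{B}(1) is complete. We know of no earlier factor whose number of McDuff decompositions was shown to be finite and greater than one, or countably infinite.

\begin{remark}
We will see that $N_\chi$ has a unique Cartan subalgebra. Hence, for $\chi\neq0$, the factor $N_\chi$ is not the untwisted algebra of any equivalence relation, although $N_\chi\otb R$ is a group measure space factor. We do not address factors outside the setting of Theorem \ref{A}, nor the question of which uncountable groups occur as $\Br(\cS)$.
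\end{remark}

\subsection*{Comments on the proofs}
The space $Y$ is the quotient of a Gaussian space by a compact group $K$, whose centre contains $\widehat G$. Popa used quotients by compact groups to produce cohomology in \cite{Po04}. Here $K$ is a product of Heisenberg groups of rapidly growing rank. Some generators of $\Gamma$ act as a small noise. Each class $v_\chi$ is carried by vector bundles $V$ such that $V\otimes\overline V$ has a noise stable trivialisation, while $V$ has no noise stable line subbundle if $\chi\ne0$. This mechanism was suggested by the integrality gap example of Khot and Vishnoi \cite{KV05}.

Two further ingredients are Popa's spectral gap argument for cocycles \cite{Po06a} and a case of the Khintchine inequality for matrix-valued chaos (see \cite{HP93,BLNH24}). The latter lets us integrate out Gaussian variables while keeping a large singular value. This plays the part of Amitsur's theorem on generic splitting fields \cite{Am55}, and it shows that $\Br(\cS)$ contains no classes besides the $[v_\chi]$.

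\subsection*{Organization of the paper}
Section 2 collects the tools, and Section 3 proves Theorem \ref{A}. The actions are constructed in Section 4. In Section 5 we show that the classes $[v_\chi]$ are distinct. In Section 6 we show that they exhaust $\Br(\cS)$, and we deduce Theorem \ref{B} and Corollary \ref{C}.

\section{Preliminaries}

\subsection{Notation and quoted results}
Algebras and Hilbert spaces are separable, maps are measurable, and identities hold almost everywhere. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the norm given by a normalised trace $\tau$. The space $\HS(\cL)=\cL\otimes\overline\cL$ of Hilbert-Schmidt operators carries the unnormalised norm $\|\cdot\|_{\HS}$. By \cite{AY81},
\begin{equation}\label{AY}
\|\,|S|-|T|\,\|_{\HS}\le\sqrt2\,\|S-T\|_{\HS}.
\end{equation}
Also, a $1$-Lipschitz real function vanishing at $0$ is $1$-Lipschitz for $\|\cdot\|_{\HS}$ on self-adjoint operators.

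In this section $\cS$ is a countable ergodic p.m.p. equivalence relation on $(Y,\nu)$, and $\tilde\nu$ is any probability measure on $\cS$ that is absolutely continuous with respect to the usual measure. We use two results of Ioana and Spaas.

\begin{theorem}[{\cite[Theorem A and Lemma 2.7]{IS18}}]\label{IS1}
Let $A\subset N$ be a Cartan subalgebra of a II$_1$ factor with $N'\cap N^\omega\subset A^\omega$. Let $P$ be a non-McDuff II$_1$ factor with $P\otb R\cong N\otb R$. Then there are $t>0$, a Cartan subalgebra $B\subset P^t$, and an isomorphism $N\otb R\to P^t\otb R$ which maps $A$ onto $B$. It identifies the equivalence relations of $A\subset N$ and $B\subset P^t$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.1]{IS18}}]\label{IS2}
Let $\cS'$ be a countable ergodic p.m.p. equivalence relation on $Y'$, and let $q:Y\to Y'$ be a factor map with $[q(y)]_{\cS'}\subset q([y]_\cS)$. Assume that every function invariant under $\{(x,y)\in\cS\mid q(x)=q(y)\}$ factors through $q$, and that $(L^\infty(Y)^\omega)^{[\cS]}\subset L^\infty(Y')^\omega$. If $\varphi:Y\to\Aut(R)$ is such that $\varphi_x\varphi_y^{-1}$ is inner for $(x,y)\in\cS$, then $\varphi_y=\Ad(u(y))\varphi'_{q(y)}$, for some $u:Y\to\cU(R)$ and $\varphi':Y'\to\Aut(R)$.
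\end{theorem}

\subsection{Gaussian spaces}
We write $X(\cE)$ for the Gaussian probability space of a real Hilbert space $\cE$. We need three standard facts.
\begin{enumerate}
\item[(G1)] The Gaussian action of a representation with no non-zero finite dimensional subrepresentation is weakly mixing.
\item[(G2)] There is a constant $C_0$ with the following property. Let $\F_2=\langle a_1,a_2\rangle$ act on $\cE$ by a multiple of the regular representation, and let $\tau_1,\tau_2\in\cU(\cL)$. Then every $f\in L^2(X(\cE);\cL)$ satisfies $\|f-\int f\|_{L^2}\le C_0\max_i\|f\circ a_i-\tau_if\|_{L^2}$. This follows from Fell's absorption principle and non-amenability.
\item[(G3)] The operator $f\mapsto\int f(z\cos t+z'\sin t)\,dz'$ multiplies the $d$-th chaos by $\cos^dt$.
\end{enumerate}

Let $\cP_D\subset L^2(X(\cE))$ be the sum of the chaoses of order at most $D$. For $T\in\cP_D\otimes\HS(\cL)$, let $T^\sharp\in\HS(\cP_D\otimes\cL)$ be the integral operator with kernel $T((z+z')/\sqrt2)$. The map $T\mapsto T^\sharp$ is a linear isometry, and it is equivariant under $\mathcal O(\cE)\times\cU(\cL)$.

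\begin{lemma}\label{khin}
There is $C_D\ge1$, depending only on $D$, such that
$$\Big(\int\|T(z)\|\,dz\Big)^2\le C_D\,\|T^\sharp\|\,\|T^\sharp\|_{\HS}.$$
\end{lemma}

{\it Proof.} By continuity we may assume that $\cE$ and $\cL$ are finite dimensional. Write $T=\sum_{d\le D}I_d(T_d)$, where $I_d$ is the multiple Wiener integral and $T_d$ is a symmetric tensor with coefficients in $\HS(\cL)$. Let $T_d^{[r]}:\cE^{\otimes(d-r)}\otimes\cL\to\cE^{\otimes r}\otimes\cL$ be the operator with the same coefficients as $T_d$. By the addition formula for Hermite polynomials, the block of $T^\sharp$ from the chaos of order $d-r$ to that of order $r$ is $2^{-d/2}\binom dr\sqrt{r!(d-r)!}\,T_d^{[r]}$. Therefore
$$\|T_d^{[r]}\|\le2^{D/2}\|T^\sharp\|\qquad\text{and}\qquad\|T_d^{[r]}\|_{\HS}\le2^{D/2}\|T^\sharp\|_{\HS}.$$
The product formula \cite[Proposition 1.1.3]{Nu06} gives
$$T^*T=\sum_{d,d',r}r!\binom dr\binom{d'}r\,I_{d+d'-2r}\big((T_d^{[r]})^*T_{d'}^{[r]}\big).$$
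Since $I_n$ has norm $\sqrt{n!}$, we get $\|T^*T\|_{L^2}\le C_D\|T^\sharp\|\|T^\sharp\|_{\HS}$. It remains to note that $\|T(z)\|^2\le\|T(z)^*T(z)\|_{\HS}$.\hfill$\blacksquare$

\subsection{Flat maps}
Let $e:\cS\to[0,2]$. We call a map $\sigma:\cS\to\cU(\cL)$ \emph{$e$-flat} if there are fields of isometries $J^l_y:\cL\to\ell^2$, $l\in\mathbb N$, such that for almost every $(x,y)\in\cS$,
$$\limsup_l\|J_x^l\sigma(x,y)\xi-J_y^l\xi\|\le e(x,y)\|\xi\|\qquad\text{for all }\xi\in\cL.$$
This passes to constant invariant subspaces and to countable direct sums. The tensor product of an $e$-flat and an $e'$-flat map is $\min(2,e+e')$-flat, as one sees by changing one leg at a time and expanding the other leg in an orthonormal basis.

An \emph{absorbing pair} for a $2$-cocycle $v$ consists of maps $\varphi:Y\to\Aut(R)$ and $c:\cS\to\cU(R)$ with
\begin{equation}\label{pair}
\Ad c(x,y)=\varphi_x\varphi_y^{-1},\qquad c(x,y)c(y,z)=v(x,y,z)c(x,z).
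\end{equation}
We let $c$ act on $\cH=L^2(R)$ by left multiplication. Write $R$ as the closure of $\bigcup_l\mathbb M_{2^l}$, and let $E_l$ be the projection of $\cH$ onto $\mathbb M_{2^l}$.

\begin{lemma}\label{zeroflat}
If $(\varphi,c)$ is an absorbing pair, then $c\otimes\bar c$ is $0$-flat, with isometries $J_y^l$ that depend on $y$ only through $\varphi_y$.
\end{lemma}

{\it Proof.} For $\xi,\eta\in\mathbb M_{2^l}$, let $J_y^l(\xi\otimes\bar\eta)$ be the function $u\mapsto\varphi_y^{-1}(\xi u\eta^*)$ in $L^2(\cU(2^l);\cH)$. This is isometric because $\int u^*Tu\,du=\tau(T)1$ for $T\in\mathbb M_{2^l}$. Extend it by the identity map of the orthogonal complement, placed in a second direct summand.

Fix $\xi,\eta\in\bigcup_n\mathbb M_{2^n}$ and put $c=c(x,y)$. Up to an error tending to $0$ with $l$, the vector $J_x^l(c\xi\otimes\overline{c\eta})$ is the function $u\mapsto\varphi_x^{-1}(E_l(c)\xi u\eta^*E_l(c)^*)$. For large $l$, the vector $J_y^l(\xi\otimes\bar\eta)$ is the function $u\mapsto\varphi_x^{-1}(c\xi u\eta^*c^*)$. Their distance is at most $2\|c-E_l(c)\|_2\|\xi\|\|\eta\|$, which tends to $0$. The lemma follows by density.\hfill$\blacksquare$

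The next lemma is a matrix version of rounding by random projections. What matters is that $\eps$ does not depend on $k$.

\begin{lemma}\label{round}
For every $\delta>0$ there is $\eps>0$ with the following property. Let $\sigma:\cS\to\cU(\cL)$ be $e$-flat, let $\pi:\cS\to\cU(k)$, and let $V_y:\C^k\to\cL$ be a field of isometries. If
$$\int\big(e(x,y)+k^{-1/2}\|\sigma(x,y)V_y-V_x\pi(x,y)\|_{\HS}\big)\,d\tilde\nu<\eps,$$
then there is $\psi:Y\to\cU(k)$ with $\int\|\pi(x,y)-\psi(x)\psi(y)^*\|_2\,d\tilde\nu<\delta$.
\end{lemma}

{\it Proof.} For $l$ large, the isometries $J_y=J_y^lV_y$ satisfy $\int k^{-1/2}\|J_x\pi(x,y)-J_y\|_{\HS}\,d\tilde\nu<\eps$. Let $\gamma$ be a $k\times\infty$ matrix of independent complex Gaussians of variance $1/k$. Each $g_y=\gamma J_y$ is a square Gaussian matrix, and
$$\E\|g_x\pi(x,y)-g_y\|_2^2=k^{-1}\|J_x\pi(x,y)-J_y\|_{\HS}^2.$$
Let $u_y$ be the polar part of $g_y$. By \eqref{AY}, $\|(u_x\pi(x,y)-u_y)|g_y|\|_2\le3\|g_x\pi(x,y)-g_y\|_2$. So for $s>0$,
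$$\E\int\|u_x\pi(x,y)-u_y\|_2\,d\tilde\nu\le3\eps/s+2\big(\E\,\tau(1_{[0,s]}(|g|))\big)^{1/2},$$
where $g$ is a square Gaussian matrix. The last term tends to $0$ as $s\to0$, uniformly in $k$. Indeed, $g$ is almost surely invertible for each $k$, and the limiting quarter-circle law has no atom. Choose $s$ and then $\eps$, and put $\psi(y)=u_y^*$ for a suitable value of $\gamma$.\hfill$\blacksquare$

\subsection{Almost invariant lines}
A \emph{line field} is a field of projections of rank at most one. We first show how to extract a line field from a field of operators with a large singular value.

\begin{lemma}\label{rankone}
For all $\kappa,\delta>0$ there is $\eps=\eps(\kappa,\delta)>0$ with the following property. Assume that both marginals of $\tilde\nu$ equal $\nu$. Let $\sigma_i:\cS\to\cU(\cL_i)$ be countably many maps such that each $\sigma_i\otimes\bar\sigma_i$ is $e$-flat, where $e\le\eps$ holds $\tilde\nu$-almost everywhere. Put $\sigma=\bigoplus\sigma_i$ and $\cB=\bigoplus\HS(\cL_i)$. Let $T:Y\to\cB$ satisfy
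$$\int\|\Ad\sigma(x,y)T(y)-T(x)\|_{\HS}\,d\tilde\nu\le\eps,$$
and assume that $\|T(y)\|\ge\kappa$ and $\|T(y)\|_{\HS}\le2$ on a set $Q$ of measure $1-\eta$. Then there is a field of rank one projections $p(y)\in\cB$ with
$$\int\|\Ad\sigma(x,y)p(y)-p(x)\|_{\HS}\,d\tilde\nu\le\delta+3\eta.$$
\end{lemma}

{\it Proof.} For $B\in\cB$, let $s_1(B)\ge s_2(B)$ be the two largest singular values, and let $\gap(B)$ be their difference. If $\gap(B)>0$, let $p(B)\in\cB$ be the projection onto the top eigenvector of $|B|$. The map $B\mapsto(|B|-s_2(B))_+=\gap(B)p(B)$ is $3$-Lipschitz for $\|\cdot\|_{\HS}$. This follows from \eqref{AY}, since raising the threshold above $s_2(B)$ changes only one eigenvalue. Hence, when both gaps are positive,
\begin{equation}\label{gap}
\|p(B)-p(B')\|_{\HS}\le6\|B-B'\|_{\HS}/\gap(B).
\end{equation}

For $y\in Q$ put $h_y=(|T(y)|-\kappa/2)_+$. It has rank at most $16/\kappa^2$, and $\kappa/2\le\|h_y\|\le\|h_y\|_{\HS}\le2$. The operator $M_y:B\mapsto h_yBh_y$ on $\cB$ is positive, has finite rank, and $\|M_y\|_{\HS}\le4$. Let $J^l$ witness the flatness of $\Ad\sigma$ on $\cB$. Let $\gamma$ be a standard complex Gaussian vector over $\ell^2$, and put $B^l_y=M_y(J^l_y)^*\gamma$.

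The law of $B_y^l$ is that of $h_yBh_y$, with $B$ a block diagonal Gaussian matrix. So $\gap(B_y^l)>0$ almost surely. Up to relabelling the blocks and block unitary equivalence, the possible $h_y$ lie in a compact family of non-zero matrices which depends only on $\kappa$. Thus there is $s=s(\kappa,\delta)>0$ with $\mathbb P(\gap(B_y^l)<s)\le\delta/4$ for all $y\in Q$ and all $l$.

Let $x,y\in Q$ and write $S=\Ad\sigma(x,y)$. Then $\E\|SB_y^l-B_x^l\|_{\HS}^2$ is the squared Hilbert-Schmidt norm of
$$(J_y^l-J_x^lS)M_yS^*+J_x^l(SM_yS^*-M_x).$$
It follows that $\limsup_l\E\|SB_y^l-B_x^l\|_{\HS}\le4\eps+6\|ST(y)-T(x)\|_{\HS}$. Put $p(y)=p(B_y^l)$ on $Q$, and define $p$ arbitrarily elsewhere. By \eqref{gap}, the upper limit in $l$ of the expected value of the integral in the conclusion is at most $\sqrt2(2\eta+\delta/2)+60\eps/s$. So $\eps=s\delta/240$ works.\hfill$\blacksquare$

The last lemma passes from approximate to exact triviality.

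\begin{lemma}\label{exact}
Let $v$ be a $2$-cocycle and let $\sigma_n:\cS\to\cU(\cL_n)$ be maps. Assume the following.
\begin{enumerate}
\item For almost every triple, $\sigma_n(x,y)\sigma_n(y,z)=v(x,y,z)\sigma_n(x,z)$ for all large $n$.
\item There are $e_n\to0$ almost everywhere such that $\sigma_i\otimes\bar\sigma_{i'}$ is $e_n$-flat for all $i,i'\ge n$.
\item There are line fields $p_n$ on $\cL_n$ with $\limsup_n\nu(\{p_n\ne0\})>0$ such that $\|\Ad\sigma_n(x,y)p_n(y)-p_n(x)\|_{\HS}\to0$ in measure.
\end{enumerate}
Then $v$ is a coboundary.
\end{lemma}

{\it Proof.} Along a subsequence, $\nu(\{p_n\neq0\})$ is bounded below and the convergence in (3) holds almost everywhere. The set where $p_n\ne0$ infinitely often is then $\cS$-invariant and not null, so it is conull. Let $i_n(y)$ be the least $i\ge n$ with $p_i(y)\ne0$. Choose a unit vector $\xi_n(y)\in\bigoplus_{i\ge n}\cL_i$ in the range of $p_{i_n(y)}(y)$, and put $\tilde\sigma_n=\bigoplus_{i\geq n}\sigma_i$.

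For almost every $(x,y)$ we have $i_n(x)=i_n(y)$ for large $n$. So there are $b_n:\cS\to\T$ with
$$\|\tilde\sigma_n(x,y)\xi_n(y)-b_n(x,y)\xi_n(x)\|\to0.$$
By (1), $b_n(x,y)b_n(y,z)\overline{b_n(x,z)}\to v(x,y,z)$. Lemma \ref{round}, applied to $\tilde\sigma_n\otimes\overline{\tilde\sigma_{n'}}$ and the vectors $\xi_n\otimes\bar\xi_{n'}$, shows that $(b_n)$ satisfies (B2). After passing to a further subsequence, there are $\psi_n:Y\to\T$ with $\sum_n|b_n\overline{b_{n+1}}-\partial\psi_n|<\infty$ almost everywhere, where $\partial\psi(x,y)=\psi(x)\overline{\psi(y)}$. Then $b_n\,\partial(\psi_1\cdots\psi_{n-1})$ converges almost everywhere, and the coboundary of the limit is $v$.\hfill$\blacksquare$

\section{Proof of Theorem \ref{A}}

\begin{proposition}\label{equiv}
Let $v,w$ be $2$-cocycles on $\cS$ and put $A=L^\infty(Y)$. The following are equivalent:
\begin{enumerate}
\item $[v]\in\Br(\cS)$.
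\item $v$ has an absorbing pair.
\item There is an isomorphism $L_{vw}(\cS)\otb R\to L_w(\cS)\otb R$ which is the identity on $A$.
\end{enumerate}
\end{proposition}

{\it Proof.} (2) $\Leftrightarrow$ (3). We may take the cocycles normalised. Represent elements of $L_w(\cS)\otb R$ by $R$-valued kernels, with product $(ST)(x,z)=\sum_yw(x,y,z)S(x,y)T(y,z)$. An isomorphism $\theta$ as in (3) preserves the relative commutant $A\otb R$ of $A$, and acts on it by a field $\varphi:Y\to\Aut(R)$. It multiplies each canonical normalising unitary by a unitary of $A\otb R$ (compare \cite[Proposition 5.1]{IS18}). Hence
$$\theta(T)(x,y)=\varphi_x(T(x,y))\,c(x,y)$$
for some $c:\cS\to\cU(R)$. A map of this form is multiplicative exactly when \eqref{pair} holds, and it then defines a trace preserving isomorphism.

(2) $\Rightarrow$ (1). Let $\pi_n(x,y)\in\cU(2^n)$ be a unitary polar part of $E_n(c(x,y))$. Then $\|\pi_n-c\|_2\to0$ pointwise, which gives (B1). Let $V_n:\C^{2^n}\to\cH$ be the isometry onto the first column of $\mathbb M_{2^n}$ sending the $i$-th basis vector to $2^{n/2}e_{i1}$. Then $2^{-n/2}\|cV_n-V_n\pi_n\|_{\HS}=\|c-\pi_n\|_2$. So (B2) follows from Lemmas \ref{zeroflat} and \ref{round}, applied with $V_n\otimes\overline{V_{n'}}$.

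(1) $\Rightarrow$ (2). We use an Eilenberg swindle. We may assume that $k_n\ge2$. Put $\sigma_n=\bar\pi_n$ for $n$ odd and $\sigma_n=\pi_n$ for $n$ even, acting on the $n$-th leg of $R=\overline\bigotimes_n\mathbb M_{k_n}$. After passing to a subsequence of $(\pi_n)$, we may assume that (B1) holds almost everywhere, and that there are $\psi_n:Y\to\cU(\mathbb M_{k_n}\otimes\mathbb M_{k_{n+1}})$ for which
$$q_n(x,y)=\psi_n(x)^*\,\sigma_n(x,y)\sigma_{n+1}(x,y)\,\psi_n(y)$$
satisfies $\sum_n\|q_n(x,y)-1\|_2<\infty$. Put
$$W_n=(\psi_1\psi_3\cdots\psi_{2n-1})^*(\psi_2\psi_4\cdots\psi_{2n}),\qquad c_n'=q_1q_3\cdots q_{2n-1},\qquad c_n''=\sigma_1q_2q_4\cdots q_{2n}.$$
Within each of these four products the factors lie in disjoint legs. So $\Ad W_n(y)$ converges to an automorphism $\varphi_y$, and $c_n'$, $c_n''$ converge in $\|\cdot\|_2$. Cancelling the $\sigma_i$ with $i\le2n$ gives
$$c_n'(x,y)\,\Ad W_n(y)\big(c_n''(x,y)\big)^*=\sigma_{2n+1}(x,y)^*\,W_n(x)W_n(y)^*.$$
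Both sides therefore converge to a unitary $c(x,y)$. Since $(\sigma_{2n+1}(x,y))_n$ is a central sequence, $\Ad c(x,y)=\varphi_x\varphi_y^{-1}$. For the same reason,
\begin{align*}
c(x,y)c(y,z)&=\lim_n\sigma_{2n+1}(y,z)^*\,c(x,y)\,W_n(y)W_n(z)^*\\
&=\lim_n\big(\sigma_{2n+1}(x,y)\sigma_{2n+1}(y,z)\big)^*W_n(x)W_n(z)^*=v(x,y,z)c(x,z).
\end{align*}
So $(\varphi,c)$ is an absorbing pair.\hfill$\blacksquare$

\begin{remark}\label{stable}
If $Y_0\subset Y$ is not null, restriction gives an isomorphism $\mathrm H^2(\cS,\T)\to\mathrm H^2(\cS|_{Y_0},\T)$. Absorbing pairs can be restricted, and they can be pulled back along a retraction $Y\to Y_0$ that preserves $\cS$-classes. So this isomorphism maps $\Br(\cS)$ onto $\Br(\cS|_{Y_0})$.
\end{remark}

\subsection*{Proof of Theorem \ref{A}}
Assume (1). By Theorem \ref{IS1}, some amplification of $P$ has the form $L_{vw}(\cS)$, with condition (3) of Proposition \ref{equiv} satisfied. So $[v]\in\Br(\cS)$.

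Conversely, let $[v]\in\Br(\cS)$ and $P=L_{vw}(\cS)$. By Proposition \ref{equiv} we may identify $P\otb R$ with $M=N\otb R$, compatibly with $A$ and hence with $A\otb R$. By \cite[Proposition 5.2]{Ma17}, the hypothesis on $N$ gives $M'\cap M^\omega\subset(A\otb R)^\omega$. As $E_{A\otb R}(P)=A$, we get $P'\cap P^\omega\subset A^\omega$. So $P$ is not McDuff. Condition (1) is unchanged when $P$ is amplified.\hfill$\blacksquare$

\section{A class of quotients of Gaussian actions}

From now on $G$ is a countable abelian group, written additively, and $Z=\widehat G$.

\subsection{Parameters}
For $0<\theta\le\pi/2$, let $D(\theta)$ be the least integer $D\ge0$ with $\cos^{2D+2}\theta\le1/2$. We define angles $\theta_{m,j}$, $m,j\ge1$, by recursion on $m$, and we write $D_{m,j}=D(\theta_{m,j})$ and $D_m=D_{m,1}$. Put $\eps_0=1$. At stage $m$, let $d_m=D_1+\dots+D_{m-1}$, and choose $0<\eps_m\le\eps_{m-1}/2$ with
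\begin{equation}\label{epsm}
2\eps_m\le\eps\big(1/(mC_{d_m}),\,1/m\big),
\end{equation}
in the notation of Lemmas \ref{khin} and \ref{rankone}. Set $\theta_{m,j}=\pi/2$ for $j\ge m$, and $\theta_{m,j-1}=\eps_m/(D_{m,j}+1)$ for $j=m,m-1,\dots,2$. Then $\theta_{m,j}$ is non-decreasing in $j$. So $D_{m,j}\le D_m$, and
\begin{equation}\label{scales}
\sum_{i\ge m}(D_{i,j}+1)\,\theta_{i,j'}\le2\eps_m\qquad\text{whenever }j'<j\le m.
\end{equation}
Next put $\kappa_1=1/8$ and $\kappa_{m+1}=\kappa_m^2/(2C_{D_m})$. Choose increasing integers $k_m$ with $2^{-k_m/2}\le\kappa_{m+1}$.

For $\Omega\subset G$, let $\Omega^{(d)}$ be the set of sums of $d$ elements of $\Omega$. Choose an increasing sequence of finite symmetric sets $\Omega_m\ni0$, with union $G$, such that $\Omega_{m-1}^{(d_m)}\subset\Omega_m$. If $G$ is finite, take $\Omega_m=G$. Let $G_m$ be the subgroup generated by $\Omega_m$. All quotients of $G_m$ are residually finite. We can therefore choose $n_m\ge1$ inductively so that $n_iG_i+\dots+n_mG_m$ meets $\Omega_i^{(D_i+3)}$ only in $0$, for every $i\le m$. With $L_m=\sum_{i\ge m}n_iG_i$ and $L_\infty=\{0\}$, this gives
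\begin{equation}\label{Lm}
L_m\cap\Omega_m^{(D_m+3)}=\{0\}\qquad(m\in\mathbb N).
\end{equation}

\subsection{The compact group}
Let $Z_m=\widehat{G_m}$, and let $B_m$ be its finite subgroup of elements of order dividing $n_m$. Define
$$K_m=(Z_m\times B_m^{k_m})\rtimes(\Z/n_m\Z)^{k_m},\qquad(l_r)\cdot(\zeta,(u_r))=\Big(\zeta\prod_ru_r^{l_r},(u_r)\Big).$$
The subgroup $Z_m$ is central and of finite index. A representation has \emph{weight} $\chi\in G_m$ if $Z_m$ acts by $\chi$. By induction from $Z_m$, every weight occurs in a finite dimensional representation. If $\chi\notin n_mG_m$, then $\chi$ is non-trivial on $B_m$. The characters of $Z_m\times B_m^{k_m}$ that extend $\chi$ then have orbits of size at least $2^{k_m}$. Thus
\begin{equation}\label{dim}
\text{a non-zero representation of $K_m$ of weight $\chi\notin n_mG_m$ has dimension at least $2^{k_m}$.}
\end{equation}

Let $I_m$ be the set of finitely supported integer sequences $(\iota_m,\iota_{m+1},\dots)$. We call its elements the \emph{vertices of level $m$}. Deleting the first entry of $\iota\in I_m$ gives its parent $\iota^+\in I_{m+1}$. Any two vertices have a common ancestor. The zero sequences $o_m\in I_m$ form the \emph{spine}.

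Put $K_\iota=K_m$ for $\iota\in I_m$, and $K=\prod_\iota K_\iota=K_{<m}\times K_{\ge m}$, where the subscripts refer to levels. The restriction maps $Z\to Z_m$ embed $Z$ diagonally in the centre of $K$. An irreducible representation of $K$ has a weight $\chi_\iota$ at each vertex, zero for all but finitely many $\iota$. The group $Z$ acts by the \emph{total weight} $\sum_\iota\chi_\iota$.

Let $U_m$ be the direct sum of infinitely many copies of each irreducible representation of $K_m\times K_{m+1}$ with weights $(\chi,-\chi)$, $\chi\in\Omega_m$. We view it as a real Hilbert space. Its kernel is the image of $Z$. Indeed, the weights $(0,0)$ force the kernel into $Z_m\times Z_{m+1}$, and $\Omega_m$ generates $G_m$.

\subsection{The action}
Let $\Lambda$ be free on $a_1,a_2$ and $t_j,r_j$ $(j\ge1)$. Let $\Sigma$ be free on $s_{j,1},s_{j,2}$ $(j\ge1)$. Put $\Gamma=\Lambda\times\Sigma$. We call $j$ the \emph{index} of $t_j$, $r_j$ and $s_{j,i}$. Put $H=\mathbb R\xi_0\oplus\ell^2_{\mathbb R}(\F_2)$ and
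$$\cE_\iota=U_m\otimes H\otimes\ell^2_{\mathbb R}(\F_2)\quad(\iota\in I_m),\qquad\cE=\ell^2_{\mathbb R}(\Gamma)\oplus\bigoplus_\iota\cE_\iota.$$
On $\ell^2_{\mathbb R}(\Gamma)$, the group $\Gamma$ acts by the regular representation and $K$ acts trivially. On $\cE_\iota$, $\iota\in I_m$, the actions are as follows.
\begin{itemize}
\item $K$ acts on $U_m$ through $K_\iota\times K_{\iota^+}$.
\item $a_1,a_2$ act on $H$. They fix $\xi_0$ and act on $\ell^2_{\mathbb R}(\F_2)$ as the two generators in the regular representation.
\item $t_j$ acts on $H$ by rotating the plane of $\xi_0$ and $\delta_e$. The angle is $\theta_{m,j}$ if $\iota=o_m$, and $\pi/2$ otherwise.
\item $r_j$ maps $\cE_\iota$ identically onto $\cE_{r_j\iota}$. Here $r_j$ adds $1$ to the entry $\iota_j$ if $m\le j$, and fixes $\iota$ if $m>j$.
\item $s_{m,1},s_{m,2}$ act on the last leg as the two generators in the regular representation. The other generators of $\Sigma$ act trivially.
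\end{itemize}
Let $r_j$ permute the factors of $K$ in the same way, and let the other generators act trivially on $K$. We obtain an orthogonal representation of $\widetilde\Gamma=K\rtimes\Gamma=(K\rtimes\Lambda)\times\Sigma$, and so an action on $X=X(\cE)$. We realise $X$ as a countable product of finite dimensional Gaussian spaces, on which $\widetilde\Gamma$ acts by homeomorphisms.

The subgroup $Z$ is central in $\widetilde\Gamma$ and acts trivially. Infinitely many independent Gaussian vectors in a finite dimensional space almost surely span it. So $K_\iota\times K_{\iota^+}$ acts essentially freely on $X(\cE_\iota)$ modulo the image of $Z$, and $K/Z$ acts essentially freely on $X$. Put
$$Y=X/K,\qquad\cS=\mathcal R(\Gamma\curvearrowright Y).$$
The action $\Gamma\curvearrowright Y$ is free, since $X(\ell^2_{\mathbb R}(\Gamma))$ is a factor of it.

The \emph{main variables} at $\iota\in I_m$ are those of $U_m\otimes\xi_0\otimes\ell^2_{\mathbb R}(\F_2)$. A finite dimensional $\Lambda$-invariant subspace of $\cE$ consists of main variables, by the definition of $a_1,a_2$. But $t_1$ moves every non-zero main variable out of the main variables. So $\Lambda$ is weakly mixing on $X$ by (G1). The same holds for $\Sigma$. In particular, $\cS$ is ergodic.

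We write $X=X_{<m}\times X_{\ge m}$ according to levels, with $\ell^2_{\mathbb R}(\Gamma)$ placed in the first factor. Points are written $x=(z,w)$. Note that $K_{<m}$ acts trivially on $X_{\ge m}$. Let $\Pi_j$ be the projection of $L^2(X)$ onto the functions which depend only on the main variables along the spine, and which have degree at most $D_{m,j}$ in those at $o_m$, for every $m$. It commutes with $K$.

\begin{lemma}\label{sgap}
There is a constant $C'$ such that for every Hilbert space $\cL$ and all unitaries $\tau_g$ on $\cL$ the following hold.
\begin{enumerate}
\item For $f\in L^2(X;\cL)$ and $j\ge1$,
$$\|f-\Pi_jf\|_{L^2}\le C'\max_{g\in\{a_1,a_2,t_j\}}\|f\circ g-\tau_gf\|_{L^2}.$$
\item For $m\ge2$ and $f\in L^2(X_{<m};\cL)$, with $g$ running over the $s_{j,i}$ of index $j<m$,
$$\Big\|f-\int f\Big\|_{L^2}\le mC_0\max_g\|f\circ g-\tau_gf\|_{L^2}.$$
\end{enumerate}
\end{lemma}

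{\it Proof.} (1) Let $\delta$ be the maximum, and let $E$ be the conditional expectation onto all the main variables. Put $f_0=Ef$. By (G2), $\|f-f_0\|_{L^2}\le C_0\delta$. Since $\tau_{t_j}f_0$ depends only on the main variables, we get $\|f_0\circ t_j-E(f_0\circ t_j)\|_{L^2}\le(1+2C_0)\delta$. By (G3) and the definition of $D_{m,j}$, the square of the left side is at least $\frac12\|f_0-\Pi_jf_0\|_{L^2}^2$.

(2) For each $j<m$, apply (G2) to $s_{j,1},s_{j,2}$ and to the variables of $\ell^2_{\mathbb R}(\Gamma)$ together with those of level $j$. Then add up the estimates.\hfill$\blacksquare$

\subsection{The cocycles}
Choose a section $Y\ni y\mapsto\hat y\in X$. For $g\in\Gamma$, choose $\ell(gy,y)\in Kg$ with $\ell(gy,y)\hat y=\widehat{gy}$. Since $\widetilde\Gamma/Z$ acts freely, the formula
$$v_\chi(y,y',y'')=\chi\big(\ell(y,y')\ell(y',y'')\ell(y,y'')^{-1}\big)$$
defines a $2$-cocycle for each $\chi\in G$. Its class does not depend on the choices, and $\chi\mapsto[v_\chi]$ is a homomorphism.

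Let $\Gamma_m<\Gamma$ be generated by all the free generators except the $r_j$ with $j\ge m$. It commutes with $K_{\ge m}$. A unitary representation $W$ of $K_{\ge m}$ thus extends to $K\rtimes\Gamma_m$, trivially on $K_{<m}$ and on $\Gamma_m$. We put $\sigma_W(gy,y)=W(\ell(gy,y))$ for $g\in\Gamma_m$, and $\sigma_W=1$ on the rest of $\cS$. If $W$ has total weight $\chi$, then $\sigma_W$ is a projective cocycle with multiplier $v_\chi$ on the orbit relation of $\Gamma_m$.

Restriction to the section identifies the $K$-equivariant maps $f:X\to W$ with the maps from $Y$ to the $Z$-invariant vectors of $W$. For $g\in\Gamma_m$ and $x$ lying over $y$, we have
\begin{equation}\label{dict}
\|f(gx)-f(x)\|=\|f(\widehat{gy})-\sigma_W(gy,y)f(\hat y)\|.
\end{equation}

For $i\ge m$, the group $\Gamma_m$ acts on $\cE_{o_i}$ through a representation $\rho_i$ on $H\otimes\ell^2_{\mathbb R}(\F_2)$. Put $\xi=\xi_0\otimes\delta_e$ and
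$$e_m(gy,y)=\min\Big(2,\sum_{i\ge m}\|\rho_i(g)\xi-\xi\|\Big)\qquad(g\in\Gamma_m).$$
Put $e_m=2$ on the rest of $\cS$. By \eqref{scales}, $e_m(gy,y)\le2\eps_m$ if $g$ is $a_1$, $a_2$ or a generator of index less than $m$. By subadditivity in $g$, the sequence $e_m$ decreases to $0$ pointwise.

\begin{lemma}\label{link}
Let $m\le m'$. Let $W$ and $W'$ be representations of $K_{o_m}$ and $K_{o_{m'}}$ with the same weight $\chi\in\Omega_m$. Then $\sigma_W\otimes\bar\sigma_{W'}$ is $e_m$-flat.
\end{lemma}

{\it Proof.} Only the arrows $(gy,y)$ with $g\in\Gamma_m$ matter. First let $V$ be an irreducible representation of $K_{o_i}\times K_{o_{i+1}}$ that occurs in $U_i$, where $i\ge m$. The copies of $V\otimes\xi$ in $\cE_{o_i}$ give independent $K$-equivariant standard Gaussian vectors $\gamma_r:X\to V$, $r\ge1$. Let $J_x^l$ be the polar part of the map
$$M_x^l:V\to\C^l,\qquad\eta\mapsto l^{-1/2}(\langle\eta,\gamma_r(x)\rangle)_{r\le l}.$$
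It is an isometry for $l\ge\dim V$, and $J^l_{kx}V(k)=J_x^l$ for $k\in K$. By the strong law of large numbers, $(M_x^l)^*M_x^l\to1$ and $(M_{gx}^l)^*M_x^l\to\langle\rho_i(g)\xi,\xi\rangle1$. Hence
$$\|J^l_{\widehat{gy}}\,\sigma_V(gy,y)\eta-J^l_{\hat y}\eta\|=\|J^l_{g\hat y}\eta-J^l_{\hat y}\eta\|\longrightarrow\|\rho_i(g)\xi-\xi\|\,\|\eta\|.$$
By taking direct sums, we get this flatness bound for every representation of $K_{o_i}\times K_{o_{i+1}}$ with weights $(\chi,-\chi)$ or $(0,0)$. This settles the case $m=m'$.

If $m<m'$, choose finite dimensional representations $V_i$ of $K_{o_i}$ of weight $\chi$, for $m<i<m'$. The invariant vectors of the $\overline{V_i}\otimes V_i$ embed $W\otimes\overline{W'}$ into
$$(W\otimes\overline{V_{m+1}})\otimes(V_{m+1}\otimes\overline{V_{m+2}})\otimes\dots\otimes(V_{m'-1}\otimes\overline{W'}),$$
and the bounds for these factors add up to at most $e_m$.\hfill$\blacksquare$

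\begin{corollary}\label{inBr}
$[v_\chi]\in\Br(\cS)$ for every $\chi\in G$.
\end{corollary}

{\it Proof.} For $m$ large, let $V_m$ be a finite dimensional representation of $K_{o_m}$ of weight $\chi$. The maps $\pi_m=\sigma_{V_m}$ satisfy (B1). They satisfy (B2) by Lemmas \ref{link} and \ref{round}.\hfill$\blacksquare$

\section{Non-triviality of the cocycles}

We begin by showing that a representation of non-zero total weight has no noise stable line field.

\begin{proposition}\label{noline}
Let $1\le m\le\infty$, and let $\cW$ be a unitary representation of $K$. Assume that the weights $(\chi_\iota)$ of each irreducible subrepresentation satisfy the following:
\begin{enumerate}
\item $\sum_\iota\chi_\iota\notin L_m$.
\item For $i<m$, we have $\chi_{o_i}\in\Omega_i^{(2)}$, and $\chi_\iota=0$ at all other vertices of level $i$.
\end{enumerate}
Let $p:X\to\HS(\cW)$ be a $K$-equivariant line field which is non-zero on a set of measure at least $1/2$. Then $\|p-\Pi_1p\|_{L^2}>1/8$.
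\end{proposition}

{\it Proof.} Suppose not. Then $T=\Pi_1p$ is equivariant, $\|T\|_{L^2}\le1$, and $\int\|T\|\ge3/8$. Let $z_i$ denote the main variables at $o_i$. For $n$ large, compress $T$ to the $K_{>n}$-invariant vectors and take the conditional expectation onto $z_1,\dots,z_n$. This preserves equivariance, and afterwards $\int\|T\|\ge1/4$.

Call a weight at a vertex of level $i$ \emph{small} if it lies in $n_iG_i$. We will use the following fact. If an operator commutes with a representation of a compact group all of whose irreducible constituents have dimension at least $d$, then its non-zero singular values have multiplicity at least $d$. So its norm is at most $d^{-1/2}$ times its Hilbert-Schmidt norm.

The groups $K_\iota$ off the spine act trivially on $z_1,\dots,z_n$, so they commute with the values of $T$. Let $T_1$ be the restriction of $T$ to the subspace $\cW_1$ on which all weights off the spine are small. By \eqref{dim}, $\int\|T_1\|\ge1/4-2^{-k_1/2}\ge\kappa_1$.

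We now remove the variables one at a time. Suppose that $T_i(z_i,\dots,z_n)\in\HS(\cW_i)$ is equivariant, has degree at most $D_l$ in each $z_l$, and satisfies $\|T_i\|_{L^2}\le1$ and $\int\|T_i\|\ge\kappa_i$. Form $T_i^\sharp$ with respect to $z_i$. It is an equivariant function of $z_{i+1},\dots,z_n$ with values in $\HS(\cP_{D_i}\otimes\cW_i)$, and it has the same degree bounds. Lemma \ref{khin} and the Cauchy-Schwarz inequality give $\int\|T_i^\sharp\|\ge\kappa_i^2/C_{D_i}$.

Since $K_{o_i}$ acts trivially on the remaining variables, it commutes with the values of $T_i^\sharp$. Let $T_{i+1}$ be the restriction of $T_i^\sharp$ to the subspace $\cW_{i+1}$ on which the weight at $o_i$ is small. By \eqref{dim},
$$\int\|T_{i+1}\|\ge\kappa_i^2/C_{D_i}-2^{-k_i/2}\ge\kappa_{i+1}.$$
We do this for $i=1,\dots,n+1$. At the last step there is no variable left, and we use $\C$ in place of $\cP_{D_{n+1}}$.

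The resulting space $\cW_{n+2}$ is non-zero, and all its weights are small. Let $(\chi'_\iota)$ be the weights of one of its irreducible subrepresentations. By construction there are weights $(\chi_\iota)$ occurring in $\cW$, and $\beta_i\in\Omega_i^{(D_i)}$ with $\beta_i=0$ unless $1\le i\le n$, such that
$$\chi'_{o_i}=\chi_{o_i}+\beta_i-\beta_{i-1},\qquad\chi'_\iota=\chi_\iota\text{ off the spine}.$$
For $i<m$ we have $\chi'_{o_i}\in n_iG_i\cap\Omega_i^{(D_i+3)}$, because $\beta_{i-1}\in\Omega_i$. So $\chi'_{o_i}=0$ by \eqref{Lm}. Thus $\chi'$ vanishes at all levels below $m$, and $\sum\chi_\iota=\sum\chi'_\iota\in L_m$. This contradicts (1).\hfill$\blacksquare$

The next lemma is proved by Popa's spectral gap argument from \cite{Po06a}.

\begin{lemma}\label{tail}
Let $c:\widetilde\Gamma\times X\to\T$ be a $1$-cocycle and let $m\ge2$. Then there are $f:X\to\T$ and a $1$-cocycle $c_m:\widetilde\Gamma\times X_{\ge m}\to\T$ such that $c(h,x)=f(hx)c_m(h,w)\overline{f(x)}$, where $x=(z,w)$.
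\end{lemma}

{\it Proof.} On $X_{<m}\times X_{<m}\times X_{\ge m}$, define cocycles
$$c^t(h;z,z',w)=c(h,(z\cos t+z'\sin t,w)).$$
Let $h\in K\rtimes\Lambda$ and $s\in\Sigma$. Since $h$ and $s$ commute, the function $\phi=c^t(h;\cdot)$ satisfies
$$\|\phi\circ s-c(s,hx)\overline{c(s,x)}\,\phi\|_2\le2\|c^t(s;\cdot)-c^0(s;\cdot)\|_2.$$
The multiplier on the left does not depend on $z'$. View $\phi$ as a function of $z'$ with values in $L^2(X)$. Lemma \ref{sgap}(2) then shows that $\|\phi-\int\phi\,dz'\|_2\to0$ as $t\to0$, uniformly in $h$. By (G3), for $0\le t\le\pi/2$ we have $\|c^t(h;\cdot)-c^0(h;\cdot)\|_2^2\le2\|\phi-\int\phi\,dz'\|_2^2$.

So for some $t=\pi/(2n)$ we have $\|c^t(h;\cdot)-c^0(h;\cdot)\|_2\le1$ for all $h\in K\rtimes\Lambda$. The Koopman representation of $K\rtimes\Lambda$ twisted by $c^t\overline{c^0}$ therefore has a non-zero invariant vector. Its modulus is constant, by weak mixing. Thus $c^t$ and $c^0$ are cohomologous on $K\rtimes\Lambda$. Rotating $n$ times, we obtain a $\T$-valued function $\Phi$ with
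$$c(h,(z,w))\overline{c(h,(z',w))}=\Phi(hz,hz',hw)\overline{\Phi(z,z',w)}\qquad(h\in K\rtimes\Lambda).$$
The function $\Phi(z,z',w)\Phi(z',z'',w)\overline{\Phi(z,z'',w)}$ is $\Lambda$-invariant, hence constant. Fixing a generic $z''$, we see that $\Phi(z,z',w)$ is a constant multiple of $f(z,w)\overline{f(z',w)}$, where $f=\Phi(\cdot,z'',\cdot)$.

After modifying $c$ by the coboundary of $f$, we may assume that $c(h,\cdot)$ depends only on $w$ for $h\in K\rtimes\Lambda$. For $s\in\Sigma$, the cocycle identity now shows that $c(s,(z,w))\overline{c(s,(z',w))}$ is $\Lambda$-invariant, hence constant. So $c(s,\cdot)$ also depends only on $w$.\hfill$\blacksquare$

\begin{proposition}\label{inj}
If $\chi\ne0$, then $v_\chi$ is not a coboundary.
\end{proposition}

{\it Proof.} Assume that $v_\chi(y,y',y'')=b(y,y')b(y',y'')\overline{b(y,y'')}$. Choose $\lambda:X\to K$ with $x=\lambda(x)\hat y$ for $x$ lying over $y$. For $h\in Kg$, the element $\lambda(hx)^{-1}h\lambda(x)\ell(gy,y)^{-1}$ fixes $\widehat{gy}$, so it lies in $Z$. Then
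$$c(h,x)=\chi\big(\lambda(hx)^{-1}h\lambda(x)\ell(gy,y)^{-1}\big)\,b(gy,y)$$
is a $1$-cocycle for $\widetilde\Gamma\curvearrowright X$, and $c(\zeta,x)=\chi(\zeta)$ for $\zeta\in Z$.

Choose $m_0$ with $\chi\in\Omega_{m_0}$. The group $K_{o_{m_0}}\times K_{o_{m_0+1}}$ acts on $X(\cE_{o_{m_0}})$ with stabilisers equal to the image of $Z$, and $\chi$ is well defined on that image. Using a section for this action, we get in the same way a $K$-cocycle $c_0$ which depends only on this coordinate and equals $\chi$ on $Z$. Now $c\,\overline{c_0}$ is a cocycle for the free action of the compact group $K/Z$, so it is a coboundary. We may thus assume that $c=c_0$ on $K$.

Put $\delta_0=1/(8C')$. Choose $m>m_0$ so large that for each $g\in\{a_1,a_2,t_1\}$ there is $c_0(g,\cdot):X_{<m}\to\T$ with $\|c(g,\cdot)-c_0(g,\cdot)\|_2\le\delta_0/2$. For $h\in K\cup\{a_1,a_2,t_1\}$, define a unitary $\tau_h$ on $L^2(X_{<m})$ by $(\tau_h\eta)(hz)=c_0(h,z)\eta(z)$. On $K$ this is a representation of total weight $\chi$. Take $f$ and $c_m$ from Lemma \ref{tail}, and let $\eta(w)=f(\cdot,w)\in L^2(X_{<m})$. Then
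\begin{equation}\label{eta}
\eta(hw)=\overline{c_m(h,w)}\,\tau_h\eta(w)
\end{equation}
holds exactly for $h\in K$, and up to $\delta_0/2$ in $L^2$ for $h\in\{a_1,a_2,t_1\}$.

The group $K_{<m}$ acts trivially on $X_{\ge m}$ and commutes with $\Sigma$. So $c_m(k,\cdot)$ is $\Sigma$-invariant for $k\in K_{<m}$, and hence constant. We obtain a measurable, hence continuous, character of $K_{<m}$, which is invariant under conjugation by $r_m$. A continuous character depends on finitely many coordinates, whereas all orbits of $r_m$ on the vertices of level less than $m$ are infinite. So this character is trivial. By \eqref{eta}, $\eta(w)$ lies in the space $\cW$ of $K_{<m}$-invariant vectors.

Let $p(z,w)$ be the projection onto $\C\eta(w)$. It is a $K$-equivariant field of rank one projections on $\cW$. By \eqref{eta} and Lemma \ref{sgap}(1), $\|p-\Pi_1p\|_{L^2}\le C'\delta_0=1/8$. But $\chi\notin L_m$ by \eqref{Lm}, so this contradicts Proposition \ref{noline}.\hfill$\blacksquare$

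\section{Proofs of Theorem \ref{B} and Corollary \ref{C}}

We now show that there are no other classes. Fix $[v]\in\Br(\cS)$, and let $(\varphi,c)$ be an absorbing pair for $v$, given by Proposition \ref{equiv}.

Let $\cF_m$ be the space $\cP_{d_m}$ over the main variables at $o_1,\dots,o_{m-1}$. We regard it as a representation of $K_{o_m}$ alone. Its weights lie in $\Omega_{m-1}^{(d_m)}\subset\Omega_m$, so $\cF_m=\bigoplus_{\chi\in\Omega_m}\cF_{m,\chi}$. Put
$$\cB_m=\bigoplus_{\chi\in\Omega_m}\HS(\cF_{m,\chi}\otimes\cH).$$

\begin{proposition}\label{lines}
Let $F$ be a finite set of free generators of $\Lambda$ and $\Sigma$, and let $\delta'>0$. For all large $m$ there is a field of rank one projections $p(y)\in\cB_m$ such that
$$\int\big\|\Ad(\sigma_{\cF_m}\otimes c)(gy,y)\,p(y)-p(gy)\big\|_{\HS}\,d\nu(y)\le\delta'\qquad(g\in F).$$
\end{proposition}

{\it Proof.} Choose $j$ larger than the index of every element of $F$, and fix a small $\delta>0$. The operator $T_0=2^{-n}E_n\in\HS(\cH)$ has Hilbert-Schmidt norm $1$ and trace norm $2^n$. It satisfies $\|uT_0u^*-T_0\|_{\HS}^2=2-2\|E_n(u)\|_2^2$ for $u\in\cU(R)$. So we can fix $n$ such that
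\begin{equation}\label{T0}
\int\|\Ad c(gy,y)T_0-T_0\|_{\HS}^2\,d\nu(y)\le\delta^2\qquad(g\in\{a_1,a_2,t_j\}).
\end{equation}
Let $m>\max(j,6\cdot4^n)$.

Theorem \ref{IS2} applies to the map $Y\to X_{\ge m}/K$ and the two orbit relations of $\Gamma$. Indeed, the generators of $\Sigma$ of index less than $m$ act trivially on $X_{\ge m}$, and they satisfy Lemma \ref{sgap}(2) on $X_{<m}$. Thus $\varphi_y=\Ad(u(y))\varphi'_y$, where $\varphi'$ factors through $X_{\ge m}/K$. Put $c'(y,y')=u(y)^*c(y,y')u(y')$, so that $(\varphi',c')$ is an absorbing pair.

Lift all functions on $Y$ to $K$-invariant functions on $X$. The unitary $\Ad c'(gy,y)$ on $\HS(\cH)$ is determined by $\varphi'_{gy}(\varphi'_y)^{-1}$. It therefore depends only on $g$ and $w\in X_{\ge m}$, and we denote it by $S(g,w)$. The isometries $J^l$ of Lemma \ref{zeroflat} for $(\varphi',c')$ also depend only on $w$. Put $T_1=u^*T_0u\in L^2(X;\HS(\cH))$. Define unitaries $g$ and $\hat g$ on this space by
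$$(gT)(gz,gw)=S(g,w)T(z,w),\qquad(\hat gT)(z,gw)=S(g,w)T(z,w).$$
We use the same symbols for the operators on $L^2(X;\ell^2)$ obtained by omitting $S$. By Lemma \ref{zeroflat}, $J^lg-gJ^l\to0$ and $J^l\hat g-\hat gJ^l\to0$ strongly.

{\bf Claim 1.} There is a $K$-invariant $T_2\in L^2(X;\HS(\cH))$ such that $T_2(\cdot,w)\in\cF_m\otimes\HS(\cH)$, $\|T_2-T_1\|_{L^2}\le C'\delta$, and $\|\hat gT_2-T_2\|_{L^2}\le2\eps_m$ for $g\in F$.

{\it Proof of Claim 1.} Let $T_2$ be a weak limit point of $(J^l)^*\Pi_jJ^lT_1$. It is $K$-invariant. It has the required dependence on $z$, because $J^l$ does not depend on $z$ and $\sum_{i<m}D_{i,j}\le d_m$. By \eqref{T0} and Lemma \ref{sgap}(1), $\limsup_l\|(1-\Pi_j)J^lT_1\|_{L^2}\le C'\delta$. This gives the first estimate.

For any $T'$ and $g\in F$ we have, along a subsequence,
$$\langle\hat gT_2-T_2,T'\rangle=\lim_l\langle\Pi_jJ^lT_1,J^l(\hat g^{-1}-1)T'\rangle=\lim_l\langle(\hat g-1)\Pi_jJ^lT_1,J^lT'\rangle.$$
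So it is enough to bound $\|(\hat g-1)\Pi_j\|$. This norm is zero unless $g=t_{j'}$ for some $j'<j$. In that case (G3) and \eqref{scales} give
$$\|(\hat g-1)\Pi_j\|^2\le2\Big(1-\prod_{i\ge m}\cos^{D_{i,j}}\theta_{i,j'}\Big)\le\sum_{i\ge m}D_{i,j}\theta_{i,j'}^2\le(2\eps_m)^2.$$
This proves the claim.\hfill$\square$

Put $T(w)=T_2(\cdot,w)^\sharp\in\HS(\cF_m\otimes\cH)$. This map is $K_{\ge m}$-equivariant, and $K_{<m}$ does not move $w$. So it is $K$-equivariant when $K$ acts on $\cF_m$ through $K_{o_m}$. Since $Z$ acts trivially on $X$, we get $T(w)\in\cB_m$. Restrict $T$ to the section. By Claim 1 and the computation giving \eqref{dict},
\begin{equation}\label{Tinv}
\int\|\Ad(\sigma_{\cF_m}\otimes c')(gy,y)T(y)-T(gy)\|_{\HS}\,d\nu(y)\le2\eps_m\qquad(g\in F).
\end{equation}

{\bf Claim 2.} Outside a set of measure at most $4(C'\delta)^2$, we have $\|T\|_{\HS}\le2$ and $\|T\|\ge1/(mC_{d_m})$.

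{\it Proof of Claim 2.} By Chebyshev's inequality, $\|T_2(\cdot,w)-T_1(\cdot,w)\|_{L^2}\le1/2$ for $w$ outside a $K$-invariant set of measure at most $4(C'\delta)^2$. For such $w$ we have $\|T(w)\|_{\HS}\le3/2$. Since $T_1(z,w)$ has trace norm $2^n$,
$$\int\|T_2(z,w)\|\,dz\ge2^{-n}\Big|\int\langle T_2(z,w),T_1(z,w)\rangle\,dz\Big|\ge2^{-n-1}.$$
Lemma \ref{khin} now gives $\|T(w)\|\ge1/(6\cdot4^nC_{d_m})$.\hfill$\square$

Let $\tilde\nu$ be the average over $g\in F$ of the images of $\nu$ under $y\mapsto(gy,y)$. By Lemmas \ref{link} and \ref{zeroflat}, the tensor product of $\sigma_{\cF_{m,\chi}}\otimes c'$ with its conjugate is $e_m$-flat. Also $e_m\le2\eps_m$ holds $\tilde\nu$-almost everywhere. By \eqref{epsm}, \eqref{Tinv} and Claim 2, Lemma \ref{rankone} applies. It gives a field of rank one projections in $\cB_m$ whose error under each $g\in F$ is at most
$$|F|\,\big(1/m+12(C'\delta)^2\big).$$
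This is at most $\delta'$ if $\delta$ is small and $m$ is large. Finally, conjugate by $1\otimes u(y)$ to replace $c'$ by $c$.\hfill$\blacksquare$

\begin{proposition}\label{surj}
There is $\chi\in G$ such that $v\,v_\chi$ is a coboundary.
\end{proposition}

{\it Proof.} On $\cB_m$, the map $\Ad(\sigma_{\cF_m}\otimes c)$ is a genuine cocycle for $\Gamma_m$. So Proposition \ref{lines} yields $m_1<m_2<\cdots$ and fields of rank one projections $p_n(y)\in\cB_{m_n}$ such that
\begin{equation}\label{pn}
\|\Ad(\sigma_{\cF_{m_n}}\otimes c)(y,y')\,p_n(y')-p_n(y)\|_{\HS}\to0\quad\text{in measure on }\cS.
\end{equation}
Let $\chi_n(y)\in\Omega_{m_n}$ be the label of the block containing $p_n(y)$.

We claim that $\nu(\{\chi_n\ne\chi_{n'}\})<1/2$ for all large $n<n'$. Consider the $K$-representation
$$\cW_0=\bigoplus_{\chi\ne\chi'}\cF_{m_n,\chi}\otimes\overline{\cF_{m_{n'},\chi'}}.$$
Compress $p_n\otimes\bar p_{n'}$ to $\cW_0\otimes\cH\otimes\overline\cH$. This gives a line field which commutes with $Z$ and is non-zero exactly where $\chi_n\ne\chi_{n'}$. Conjugate it by $1\otimes J_y^l$, with $J^l$ as in Lemma \ref{zeroflat} and $l$ large. Then extend it to a $K$-equivariant line field $p$ on $X$ with values in $\HS(\cW_0\otimes\ell^2)$.

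By \eqref{pn} and \eqref{dict}, if $n,n'$ and then $l$ are large, we have $\|p\circ g-p\|_{L^2}\le1/(8C')$ for $g\in\{a_1,a_2,t_1\}$. So $\|p-\Pi_1p\|_{L^2}\le1/8$ by Lemma \ref{sgap}(1). The representation $\cW_0\otimes\ell^2$ satisfies the hypotheses of Proposition \ref{noline} with $m=\infty$. The claim follows.

Fix a large $n$. Since $\chi_n$ takes finitely many values, the claim gives $\chi\in\Omega_{m_n}$ with $\limsup_{n'}\nu(\{\chi_{n'}=\chi\})>0$. For $n'\ge n$, consider the maps $\sigma_{\cF_{m_{n'},\chi}}\otimes c$ and the line fields $1_{\{\chi_{n'}=\chi\}}p_{n'}$. They satisfy the hypotheses of Lemma \ref{exact} for the cocycle $v_\chi v$. Indeed, (1) holds because the groups $\Gamma_m$ exhaust $\Gamma$, (2) follows from Lemmas \ref{link} and \ref{zeroflat}, and (3) follows from \eqref{pn}. So $v_\chi v$ is a coboundary.\hfill$\blacksquare$

\subsection*{Proof of Theorem \ref{B}}
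By Corollary \ref{inBr} and Propositions \ref{inj} and \ref{surj}, the map $\chi\mapsto[v_\chi]$ is an isomorphism from $G$ onto $\Br(\cS)$. Put $A=L^\infty(Y)$. The group $\Gamma$ is not inner amenable, so $N_0=A\rtimes\Gamma$ satisfies $N_0'\cap N_0^\omega\subset A^\omega$ by \cite{Ch82}. Part (1) now follows from Theorem \ref{A}.

For (2), we first show that every Cartan subalgebra $B\subset N_\chi$ is unitarily conjugate to $A$. By Proposition \ref{equiv}, we can identify $N_\chi\otb R$ with $M=Q\rtimes\Gamma$, where $Q=A\otb R$. The subalgebra $B\otb R$ is amenable and regular in $M$.

We use the dichotomy of Popa and Vaes \cite[Theorem 1.6]{PV11}. In a tracial crossed product $Q_0\rtimes\F_\infty$, an amenable subalgebra either intertwines into $Q_0$, in the sense of Popa's relation $\prec$, or has a normaliser that is amenable relative to $Q_0$. Applied to each of the two factors of $\Gamma$, this gives $B\otb R\prec_MQ\rtimes\Lambda$ and $B\otb R\prec_MQ\rtimes\Sigma$. These two targets are regular and form a commuting square with intersection $Q$. As $B\otb R$ is regular and $M$ is a factor, \cite[Lemmas 2.4 and 2.8]{DHI16} give $B\otb R\prec_MQ$. Hence $B\prec_{N_\chi}A$. Two Cartan subalgebras related in this way are unitarily conjugate \cite[Theorem A.1]{Po01}.

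Now assume that $N_\chi^t\cong N_{\chi'}$, where by symmetry $t\le1$. By uniqueness of the Cartan subalgebra and \cite{FM77}, there is an isomorphism $\cS|_{Y_0}\to\cS$, with $\nu(Y_0)=t$, which carries the restriction of $[v_\chi]$ to $[v_{\chi'}]$. By Remark \ref{stable} it induces an automorphism of $\Br(\cS)\cong G$. This automorphism sends $\chi$ to $\chi'$.

Conversely, let $G$ be finite, so that $\Omega_m=G_m=G$. An automorphism of $G$ acts by duality on $Z=Z_m$, hence on $B_m$, $K_m$ and $K$. It permutes the irreducible constituents of $U_m$, so it is implemented by an orthogonal transformation of $U_m$. Use the same transformation at every vertex of level $m$. We obtain a transformation of $X$ which commutes with $\Gamma$ and normalises $K$. It descends to an automorphism of $\cS$, which permutes the classes $[v_\chi]$ according to the given automorphism of $G$ or its inverse. So $N_\chi\cong N_{\chi'}$ whenever $\chi'\in\Aut(G)\cdot\chi$.\hfill$\blacksquare$

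\subsection*{Proof of Corollary \ref{C}}
The factor $M$ of Theorem \ref{B} is the group measure space factor of a free ergodic action of $\Gamma\times\Z$. For finite $n$, take $G=\Z/2^{n-1}\Z$. Two elements lie in the same $\Aut(G)$-orbit exactly when they have the same order, so there are $n$ orbits. By Theorem \ref{B}, $M$ has exactly $n$ McDuff decompositions. For $n=\aleph_0$, take $G=\Z$. There are at most countably many decompositions by part (1) of Theorem \ref{B}, and infinitely many by part (2).\hfill$\blacksquare$

\end{document}
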